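\documentclass[12pt,a4paper]{article}
\usepackage[top=2.1cm,bottom=2.1cm,left=2.1cm,right=2.1cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red,urlcolor=cyan]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\1{{\boldsymbol 1}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\tr{\mathrm{tr}}
\def\diag{\mathrm{diag}}
\def\reg{\mathrm{reg}}
\def\red{\mathrm{red}}
\def\fM{\mathfrak{M}}
\def\cG{{\mathcal G}}
\def\cR{{\mathcal R}}
\def\GL{{\rm GL}(n,\C)}
\def\gl{{\rm gl}(n,\C)}
\def\Hol{\mathrm{Hol}}
\def\Holm{\mathrm{Hol}(\fM)}
\def\Jac{\mathrm{Jac}}
\def\half{\tfrac{1}{2}}
\def\quart{\tfrac{1}{4}}
\def\dz{\left.\frac{d}{dz}\right|_{z=0}}
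\newcommand{\ip}[2]{\langle #1, #2\rangle}

\begin{document}

\begin{center}
{\Large\bf Bi-Hamiltonian structure of holomorphic spin Sutherland models:
an elementary derivation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\begin{abstract}
We give a short, self-contained proof of Feh\'er's theorem on the bi-Hamiltonian
structure of the holomorphic spin Sutherland hierarchy.
Replacing the variables $(g,L)$ on the cotangent bundle of $\GL$ by $(g,Lg)$ turns the
second bracket of invariant functions into a two-term quadratic expression, whose
Jacobi identity follows from one commutator of linear maps.
This single identity yields the whole Poisson pencil, and both reduced brackets come
from one substitution. The proof uses no Poisson--Lie theory and no Yang--Baxter equation.
\end{abstract}

{\linespread{0.8}\tableofcontents}

\section{Introduction}
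\label{sec:I}

Since the work of Magri \cite{M}, pairs of compatible Poisson brackets have been a
standard means of explaining why an evolution equation comes with commuting flows.
For many-body systems of Calogero--Moser type such pairs are not easy to find.
The rational model is treated, for example, in \cite{Bar}.
For spin Sutherland models they were constructed by Feh\'er, first in the hyperbolic
and trigonometric real cases \cite{FeNon,FeLMP} and then in the holomorphic case \cite{Fe},
from which the real ones can be recovered.

The subject of \cite{Fe}, and of the present note, is the hierarchy
\begin{equation}
\dot Q = (L^m)_0\, Q, \qquad \dot L = [\cR(Q) L^m, L], \qquad m\in\N=\{1,2,\dots\}.
\label{hier}
\end{equation}
Here $L$ is a complex $n\times n$ matrix, $Q=\diag(Q_1,\dots,Q_n)$ has distinct non-zero
entries, $X_0$ denotes the diagonal part of a matrix $X$, and
\begin{equation}
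(\cR(Q)X)_{ii} := 0, \qquad
(\cR(Q)X)_{ij} := \frac12\, \frac{Q_i+Q_j}{Q_i-Q_j}\, X_{ij} \quad (i\neq j).
\label{RQ}
\end{equation}
The interpretation of \eqref{hier} as a spin Sutherland system is discussed in \cite{Fe,LX}.
The main result of \cite{Fe}, Theorem 3.5 together with Proposition 3.7 there, states that
two brackets on $T^*\GL$ reduce to compatible Poisson brackets of an explicit form, and
that \eqref{hier} is Hamiltonian with respect to both.

The difficult point is the Jacobi identity of the second bracket.
In \cite{Fe} it is imported from the Heisenberg double \cite{STS}, by means of a local
factorization, a further local change of variables and holomorphic extension.
Compatibility then follows from a criterion involving Lie derivatives, and the two
reduced brackets are calculated separately.
The later papers \cite{FeTwo,FJ} rely on the same construction, while the
proof for the hyperbolic real form in \cite{FeNon} rests on dynamical Poisson groupoids.

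Our aim is to prove the same result by matrix multiplication alone.
The key observation is that \emph{in the global coordinates $A=g$, $B=Lg$ on $T^*\GL$,
the second bracket of invariant functions is computed by the rule}
\begin{equation}
\{A_{ij},A_{kl}\}=\{B_{ij},B_{kl}\}=0, \qquad
\{A_{ij},B_{kl}\}=\half\,(A_{kj}B_{il}+A_{il}B_{kj}).
\label{key}
\end{equation}
The Jacobi identity thereby becomes a question about the commutator of two linear
maps of the form $B\mapsto AXB+BXA$, which is answered in two lines.

Let us indicate what is borrowed.
For invertible $A$ and $B$, the rule \eqref{key} gives, up to sign, the quasi-Poisson
double of Alekseev, Kosmann-Schwarzbach and Meinrenken \cite[Example 5.3]{AKSM},
written in the variables $(a_1,a_2)=(A,B^{-1})$. Our Lemma \ref{lem:jac} is the
quasi-Poisson identity of that double. We prove it directly on matrix entries,
as is customary in the theory of double brackets \cite{MT,VdB}.
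Generating a pencil by a scalar shift of $L$ is an old device, used for instance in
\cite{KLO} and, infinitesimally, in \cite{Fe}.
The elimination of the derivatives transverse to the diagonal matrices follows \cite{Fe}.
Reductions of quasi-Poisson doubles of compact groups were studied in \cite{FF,FeDoubles}.
What we have not found in the literature is the identification of the second bracket of
\cite{Fe} with \eqref{key}, and the resulting proof.

Section \ref{sec:E} establishes the Poisson pencil on the invariant functions.
Section \ref{sec:F} contains the main result, Theorem \ref{thm:main} with
Proposition \ref{prop:main}. The appendix, which is not needed for these, shows that
the same coordinates also give the Jacobi identity for non-invariant functions.

\section{Compatible brackets on the cotangent bundle}
\label{sec:E}

We keep the notation of \cite{Fe}. Thus $G:=\GL$, $\cG:=\gl$, $\ip{X}{Y}:=\tr(XY)$, and
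$\fM:=G\times\cG$ is the right-trivialized cotangent bundle of $G$, with points $(g,L)$.
The $\cG$-valued derivatives of a holomorphic function $F\in\Holm$ are defined by
\begin{equation}
\ip{\nabla_1F}{X}+\ip{d_2F}{Y} = \dz F(e^{zX}g,L+zY), \qquad \forall X,Y\in\cG,
\label{der}
\end{equation}
together with $\nabla_1'F:=g^{-1}(\nabla_1F)g$, $\nabla_2F:=L\,d_2F$ and
$\nabla_2'F:=(d_2F)L$.
Let $rX$ be one half of the strictly upper triangular part of $X$ minus one half of its
strictly lower triangular part. Then $\ip{rX}{Y}=-\ip{X}{rY}$.
With $r_\pm:=r\pm\half\,\mathrm{id}$, the two brackets introduced in \cite{Fe} read
\begin{align}
\{F,H\}_1 &:= \ip{\nabla_1F}{d_2H}-\ip{\nabla_1H}{d_2F}+\ip{L}{[d_2F,d_2H]},
\label{PB1}\\
\{F,H\}_2 &:= \ip{r\nabla_1F}{\nabla_1H}-\ip{r\nabla_1'F}{\nabla_1'H}
-\ip{\nabla_1H}{r_+\nabla_2'F-r_-\nabla_2F} \nonumber\\
&\qquad +\ip{\nabla_1F+\nabla_2F-\nabla_2'F}{r_+\nabla_2'H-r_-\nabla_2H}.
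\label{PB2}
\end{align}
We take these formulae as definitions and assume the Jacobi identity for neither of them.

The group $G$ acts on $\fM$ by conjugating $g$ and $L$ simultaneously, and
$\Holm^G$ denotes the algebra of invariant functions. Put
\begin{equation}
u_F:=\nabla_1F+[L,d_2F], \qquad v_F:=\nabla_1'F, \qquad DF:=\nabla_1F+\half[L,d_2F].
\label{uvD}
\end{equation}
The derivative of $F(e^{zX}ge^{-zX},e^{zX}Le^{-zX})$ at $z=0$ is $\ip{u_F-v_F}{X}$, and therefore
\begin{equation}
u_F=v_F, \qquad \forall F\in\Holm^G.
\label{inv}
\end{equation}
Finally, write $L\bullet X:=\half(LX+XL)$ and define the antisymmetric biderivation
\begin{equation}
\Pi(F,H):=\ip{DF}{L\bullet d_2H}-\ip{DH}{L\bullet d_2F}.
\label{Pi}
\end{equation}

\begin{lemma}\label{lem:form}
For all $F,H\in\Holm$ we have
\begin{align}
\{F,H\}_1&=\ip{DF}{d_2H}-\ip{DH}{d_2F}, \label{form1}\\
\{F,H\}_2&=\Pi(F,H)+\ip{ru_F}{u_H}-\ip{rv_F}{v_H}. \label{form2}
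\end{align}
In particular, $\{F,H\}_2=\Pi(F,H)$ if $F$ and $H$ are invariant.
\end{lemma}

\begin{proof}
The expressions $\ip{[L,X]}{Y}=\ip{L}{[X,Y]}$ and
$\ip{[L,X]}{L\bullet Y}=\half\ip{L^2}{[X,Y]}$ are antisymmetric in $X$ and $Y$.
The first of these facts gives \eqref{form1}.
In \eqref{PB2}, substitute $r_+\nabla_2'H-r_-\nabla_2H=L\bullet d_2H-r[L,d_2H]$,
and likewise for $F$.
By the second fact, the terms without $r$ add up to $\Pi(F,H)$.
Apart from $-\ip{rv_F}{v_H}$, the remaining terms are
\[
\ip{r\nabla_1F}{\nabla_1H}+\ip{r[L,d_2F]}{\nabla_1H}+\ip{ru_F}{[L,d_2H]}=\ip{ru_F}{u_H}.
\]
The last statement follows from \eqref{inv}.
\end{proof}

For an antisymmetric biderivation $\Pi$, let $\Jac_\Pi(F,H,K)$ be the sum of
$\Pi(F,\Pi(H,K))$ over the cyclic permutations of $F,H,K$.
The second derivatives cancel from this sum, so $\Jac_\Pi$ is given by a trivector field.
We also use the totally antisymmetric form $\varphi(X,Y,Z):=\ip{[X,Y]}{Z}$ on $\cG$.
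The next lemma is the core of the proof.

\begin{lemma}\label{lem:jac}
For all $F,H,K\in\Holm$, the bracket \eqref{Pi} satisfies
\begin{equation}
4\,\Jac_\Pi(F,H,K)=\varphi(v_F,v_H,v_K)-\varphi(u_F,u_H,u_K).
\label{jac}
\end{equation}
\end{lemma}

\begin{proof}
Both sides are given by trivector fields, and the entries of $A:=g$ and $B:=Lg$ are
coordinates on $\fM$. Hence it is enough to consider the functions
$A_X:=\tr(gX)$ and $B_X:=\tr(LgX)$, where $X\in\cG$.
We have $\nabla_1A_X=gX$, $d_2A_X=0$, $\nabla_1B_X=gXL$ and $d_2B_X=gX$. Consequently,
\begin{equation}
u_{A_X}=AX,\qquad v_{A_X}=XA,\qquad u_{B_X}=BX,\qquad v_{B_X}=XB,
\label{uvAB}
\end{equation}
and $DA_X=gX$, $DB_X=L\bullet(gX)=L\bullet d_2B_X$. Inserting these into \eqref{Pi}, we get
\begin{equation}
\Pi(A_X,A_Y)=\Pi(B_X,B_Y)=0, \qquad \Pi(A_X,B_Y)=\half\ip{AXB+BXA}{Y},
\label{PiAB}
\end{equation}
which is the rule \eqref{key}.
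Exchanging the letters $A$ and $B$ preserves \eqref{uvAB} and reverses the sign of the
bracket \eqref{PiAB}, which does not affect $\Jac_\Pi$. So only two cases need attention.

For $(F,H,K)=(A_X,A_Y,A_Z)$, the left side of \eqref{jac} vanishes by \eqref{PiAB},
and the right side vanishes by the cyclicity of the trace.

For $(F,H,K)=(A_X,A_Y,B_Z)$, we have $\Jac_\Pi=[\delta_X,\delta_Y]B_Z$, where
$\delta_X:=\Pi(A_X,\,\cdot\,)$. This derivation acts on the matrix entries by
$\delta_XA=0$ and $\delta_XB=\half(AXB+BXA)$. Thus
\[
4\,\delta_X\delta_YB=AYAXB+(AYBXA+AXBYA)+BXAYA.
\]
The sum in parentheses is symmetric in $X$ and $Y$, whence
\[
4\,[\delta_X,\delta_Y]B=B[XA,YA]-[AX,AY]B.
\]
Pairing with $Z$ gives $\varphi(XA,YA,ZB)-\varphi(AX,AY,BZ)$, which is the right side of
\eqref{jac}.
\end{proof}

\begin{theorem}\label{thm:pencil}
Every linear combination $x\{\ ,\ \}_1+y\{\ ,\ \}_2$, with $x,y\in\C$,
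is a Poisson bracket on $\Holm^G$.
\end{theorem}

\begin{proof}
If $F$ is invariant, then $DF$ and $d_2F$ transform by conjugation, just as $L$ does.
Hence \eqref{Pi} and \eqref{form1} show that $\Holm^G$ is closed under both brackets.
On this algebra $\{\ ,\ \}_2=\Pi$, and the Jacobi identity holds by \eqref{jac} and \eqref{inv}.

The shift $\tau_z(g,L):=(g,L+z\1_n)$ induces an automorphism of $\Holm^G$, and the operations
$u$, $v$, $D$ and $d_2$ commute with it.
Since $(L+z\1_n)\bullet X=L\bullet X+zX$, Lemma \ref{lem:form} gives
\begin{equation}
\{F\circ\tau_{-z},H\circ\tau_{-z}\}_2\circ\tau_z=\{F,H\}_2+z\{F,H\}_1.
\label{shift}
\end{equation}
So $\{\ ,\ \}_2+z\{\ ,\ \}_1$ is isomorphic to $\{\ ,\ \}_2$, and is a Poisson bracket for
every $z$. This proves the claim for $y\neq0$, and the case $y=0$ follows by letting $y\to 0$.
\end{proof}

\section{Reduction to the spin Sutherland hierarchy}
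\label{sec:F}

Let $\fM_0^\reg\subset\fM$ consist of the pairs $(Q,L)$ in which $Q$ is diagonal with
distinct eigenvalues, and let $\Holm_\red$ be the algebra of the restrictions
of the elements of $\Holm^G$ to $\fM_0^\reg$.
The $G$-orbits through $\fM_0^\reg$ fill a dense subset of $\fM$, so restriction is
an isomorphism from $\Holm^G$ onto $\Holm_\red$. The reduced brackets are defined by
\begin{equation}
\{f,h\}_i^\red:=\{F,H\}_i\big|_{\fM_0^\reg}, \qquad i=1,2,
\label{defred}
\end{equation}
where $f$ and $h$ are the restrictions of $F,H\in\Holm^G$.
The diagonal matrix $\nabla_1f$ and the matrix $d_2f$ are defined by \eqref{der} with
$X$ diagonal, and we put $\nabla_2f:=L\,d_2f$ and $\nabla_2'f:=(d_2f)L$.
Note from \eqref{RQ} that $\ip{\cR(Q)X}{Y}=-\ip{X}{\cR(Q)Y}$.

\begin{theorem}\label{thm:main}
The reduced brackets \eqref{defred} are compatible Poisson brackets on $\Holm_\red$.
At any $(Q,L)\in\fM_0^\reg$ they are given by
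\begin{align}
\{f,h\}_1^\red&=\ip{\nabla_1f}{d_2h}-\ip{\nabla_1h}{d_2f}
+\ip{L}{[\cR(Q)d_2f,d_2h]+[d_2f,\cR(Q)d_2h]}, \label{red1}\\
\{f,h\}_2^\red&=\half\ip{\nabla_1f}{\nabla_2h+\nabla_2'h}
-\half\ip{\nabla_1h}{\nabla_2f+\nabla_2'f} \nonumber\\
&\qquad+\ip{\nabla_2f}{\cR(Q)\nabla_2h}-\ip{\nabla_2'f}{\cR(Q)\nabla_2'h}. \label{red2}
\end{align}
\end{theorem}

\begin{proof}
The first statement is Theorem \ref{thm:pencil}, transported by the restriction isomorphism.
At $(Q,L)$ we have $d_2F=d_2f$ and $(\nabla_1F)_0=\nabla_1f$.
The invariance condition \eqref{inv} and the definition \eqref{uvD} give
\[
[L,d_2f]_{ij}=(Q_j/Q_i-1)(\nabla_1F)_{ij}, \qquad
(DF)_{ij}=\half(Q_j/Q_i+1)(\nabla_1F)_{ij}.
\]
Comparing with \eqref{RQ}, we obtain
\begin{equation}
DF=\nabla_1f-\cR(Q)[L,d_2f].
\label{Dred}
\end{equation}
It remains to insert this into \eqref{form1} and \eqref{Pi}.
The terms with $\nabla_1f$ and $\nabla_1h$ are those displayed in the theorem.
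By the antisymmetry of $\cR(Q)$, the other terms of \eqref{form1} are
\[
\ip{[L,d_2f]}{\cR(Q)d_2h}-\ip{[L,d_2h]}{\cR(Q)d_2f},
\]
which is the last term of \eqref{red1}. The other terms of \eqref{Pi} are
\[
\half\ip{\nabla_2f-\nabla_2'f}{\cR(Q)(\nabla_2h+\nabla_2'h)}
+\half\ip{\nabla_2f+\nabla_2'f}{\cR(Q)(\nabla_2h-\nabla_2'h)}.
\]
Here the mixed terms cancel, leaving the second line of \eqref{red2}.
\end{proof}

Let $h_m\in\Holm_\red$ be the restriction of $H_m:=\frac1m\tr(L^m)$, and let $Y_m$ be the
vector field on $\fM_0^\reg$ defined by the equations \eqref{hier}.

\begin{proposition}\label{prop:main}
For all $m\in\N$ and $f\in\Holm_\red$,
\begin{equation}
Y_m[f]=\{f,h_m\}_2^\red=\{f,h_{m+1}\}_1^\red.
\label{biham}
\end{equation}
These bi-Hamiltonian derivations of $\Holm_\red$ commute with each other.
\end{proposition}

\begin{proof}
We have $DH_m=0$ and $L\bullet d_2H_m=d_2H_{m+1}=L^m$.
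By \eqref{Pi} and \eqref{form1}, both brackets in \eqref{biham} equal $\ip{DF}{L^m}$.
By \eqref{Dred},
\[
\ip{DF}{L^m}=\ip{\nabla_1f}{(L^m)_0}+\ip{d_2f}{[\cR(Q)L^m,L]}=Y_m[f].
\]
Taking $F=H_k$ shows that the $h_m$ are in involution, so their Hamiltonian
derivations commute by the Jacobi identity.
\end{proof}

\begin{remark}\label{rem:loc}
The formulae \eqref{red1}, \eqref{red2} and \eqref{biham} also define a bi-Hamiltonian
structure on the larger algebra $\Hol(\fM_0^\reg)^{G_0}$, where $G_0<G$ is the diagonal
subgroup. Indeed, let $T$ run over the off-diagonal matrices.
The map $(T,Q,L)\mapsto(e^TQe^{-T},e^TLe^{-T})$ is locally biholomorphic at $T=0$,
because the $Q_i$ are distinct.
Extend a $G_0$-invariant function $f$ locally to a function $F$ independent of $T$.
For $\eta\in G$ near the identity and $T$ small, $\eta e^T=e^{T'}\eta_0$ with
$\eta_0\in G_0$, so $F$ is invariant under the infinitesimal action of $G$.
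Our arguments are local and use only this property, hence they apply to $F$.
As \eqref{red1} and \eqref{red2} are covariant under the normalizer of $G_0$,
the invariants of the normalizer form a subalgebra for both brackets.
This recovers \cite[Remark 3.6]{Fe}.
\end{remark}

\section{Conclusion}
\label{sec:C}

We have derived the bi-Hamiltonian structure of the hierarchy \eqref{hier} from the
definitions \eqref{PB1} and \eqref{PB2}, without taking any Poisson structure as known.
The only Jacobi identity that had to be examined was that of the rule \eqref{key}.
Its defect \eqref{jac} vanishes because of the invariance condition \eqref{inv},
and the same condition produces the operator $\cR(Q)$ through \eqref{Dred}.

In the new variables, the shift \eqref{shift} is simply $(A,B)\mapsto(A,B+zA)$.
It would be interesting to know whether a similar linear description exists for the
elliptic systems, whose treatment is posed as an open problem in \cite{Fe}.

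\appendix

\section{The Jacobi identity before reduction}
\label{sec:A}

Theorems 2.1 and 2.2 of \cite{Fe} assert that \eqref{PB1} and \eqref{PB2} are compatible
Poisson brackets on the whole of $\Holm$.
We did not use this, but it too follows quickly from Lemma \ref{lem:jac}.
The argument is the familiar one by which an $r$-matrix cancels the defect of a
quasi-Poisson bracket, cf.\ \cite{AKSM,FR}.

\begin{proposition}
Every linear combination of \eqref{PB1} and \eqref{PB2} is a Poisson bracket on $\Holm$.
\end{proposition}

\begin{proof}
Since \eqref{shift} holds for all $F,H\in\Holm$, it suffices to treat
$\{\ ,\ \}_2=\Pi+\rho-\rho'$, where $\rho(F,H):=\ip{ru_F}{u_H}$ and
$\rho'(F,H):=\ip{rv_F}{v_H}$.
Define vector fields by $U_X[F]:=\ip{u_F}{X}$ and $V_X[F]:=\ip{v_F}{X}$.
By \eqref{uvAB}, they generate the action $(A,B)\mapsto(\eta A\zeta,\eta B\zeta)$ of
$\eta\in G$ and $\zeta\in G$, respectively, and
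\[
[U_X,U_Y]=-U_{[X,Y]},\qquad [V_X,V_Y]=V_{[X,Y]},\qquad [U_X,V_Y]=0.
\]
This action preserves $\Pi$, since it merely replaces $X$ and $Y$ in \eqref{PiAB} by
$\zeta X\eta$ and $\zeta Y\eta$.
The bivectors of $\rho$ and $\rho'$ are constant linear combinations of the
$U_X\wedge U_Y$ and of the $V_X\wedge V_Y$, respectively.
Thus the mutual Schouten brackets of $\Pi$, $\rho$ and $\rho'$ vanish, and we need to show that
$\Jac_\Pi+\Jac_\rho+\Jac_{\rho'}=0$.

The operator $r$ satisfies the modified Yang--Baxter equation in the form
\begin{equation}
\varphi(rX,rY,Z)+\varphi(X,rY,rZ)+\varphi(rX,Y,rZ)=-\quart\varphi(X,Y,Z).
\label{YB}
\end{equation}
To see this, take elementary matrices $e_{ij}$, on which $r$ acts as $\half\,\mathrm{sgn}(j-i)$.
If $\varphi(X,Y,Z)\neq0$, then the three numbers $j-i$ add up to zero and are not all zero,
so their signs obey $s_1s_2+s_2s_3+s_3s_1=-1$.

Now fix a point of $\fM$, and let $X,Y,Z$ be the values of $ru_F,ru_H,ru_K$ there.
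At this point $\rho(F,\rho(H,K))=U_XU_Y[K]-U_XU_Z[H]$. Summing cyclically and using \eqref{YB},
\[
\Jac_\rho(F,H,K)=\sum_{\mathrm{cyc}}[U_X,U_Y][K]
=-\sum_{\mathrm{cyc}}\varphi(ru_F,ru_H,u_K)=\quart\varphi(u_F,u_H,u_K).
\]
The same calculation with the $V_X$ gives
$\Jac_{\rho'}(F,H,K)=-\quart\varphi(v_F,v_H,v_K)$.
By \eqref{jac}, these two terms cancel $\Jac_\Pi$.
\end{proof}

\end{document}
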